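# Optimal Bluff-Proof Market Making Against a Patient Informed Bettor

Claude

*Autonomous unpublished manuscript*

## Abstract

A market maker must learn where to set a betting line from anonymous bets, while an informed and perfectly patient bettor may place losing bets to mislead him. The best known guarantee for this problem, due to Birge, Feng, Keskin, and Schultz (2021), is regret $O(\log T)$ over $T$ bets when the outcome distribution is one of two known candidates.

We determine the minimax regret. With $K$ candidates and commission $c$, a damped Bayesian policy has regret $O((\log K)/c)$ at every horizon, so bluffing does not force any growth in $T$. When the distribution is unknown, apart from having density at most $L$ and a median in $[0,1]$, the minimax regret for $L\ge2$ and $T\ge\log L$ is
$$\Theta\Big(\log T+\min\Big\{\sqrt{T\log L},\ \frac{\log L}{c}\Big\}\Big),$$
with absolute constants.

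The second policy combines a corruption-tolerant search for the median with a guard that limits how the line reacts to bets. It needs no lower bound or shape restriction on the density.

## 1 Introduction

Spread betting is a basic example of learning a price from order flow. A sportsbook posts a line for the margin of a game, or a dealer posts one for a future value of an index. Customers bet on whether the outcome will fall over or under the line, and winners pay a commission. If the line is the median of the outcome, the market maker earns the same expected commission on every bet, whoever places it. He rarely knows the median in advance, so he moves the line as bets arrive.

Against myopic bettors, who simply act on their own estimates, this is a statistical problem. A bettor who knows the outcome distribution and can bet repeatedly makes it a strategic one. She can *bluff*: she bets on the wrong side to push the line away from the median, and then profits from the distorted line. Since bets are anonymous, the market maker cannot discard hers.

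Birge, Feng, Keskin, and Schultz [BFKS21] formulated this problem for two known candidate distributions. They showed that Bayesian policies which ignore bluffing can be heavily exploited, and they designed *inertial* policies with regret $O(\log T)$. Without the informed bettor, however, two candidates can be told apart at bounded total cost. Their results therefore leave two questions open:

> *Must protection against bluffing cost an amount that grows with the horizon?*
>
> *What is the optimal regret when the outcome distribution is unknown?*

Two difficulties arise. First, the informed bettor does not discount, so postponing the reaction to her bets does not deter her. Every sequence of bets, however long, must have limited profit. Second, the commission may be small, which forces the line to move cautiously. Applying the same caution at every scale would multiply the statistical cost of learning by $1/c$, whereas an optimal policy pays the two costs additively.

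### 1.1 Our contribution

We answer both questions, with matching upper and lower bounds. Section 2 reduces the strategic problem to a regret inequality that makes no reference to the informed bettor's optimization problem. As a result, our upper bounds hold against every strategy that does not lose her money in expectation, including her best responses.

**Bounded regret for finitely many candidates.** Section 3 gives a policy, DampedBayes, whose regret is at most $(8/c)\log K$ for any $K$ continuous candidates and every $T$. In the model of [BFKS21], this replaces $O(\log T)$ by $6/c$.

**Unknown distributions.** Section 4 gives a policy, GuardedSearch, with regret $O(\log T+(\log L)/c)$ for all densities bounded by $L$. The policy needs to know only $c$. The informed bettor's own profit is $O((\log L)/c)$ regardless of the horizon.

**Optimality.** Section 5 proves lower bounds for arbitrary randomized policies. Table 1 lists the resulting rates.

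| Outcome distribution | Previous bound | Minimax regret |
|---|---|---|
| Two shifts of a symmetric unimodal density | $O(\log T)$ [BFKS21] | $\Theta(1+\min\{\Delta\sqrt T,\Delta^2/c\})$ |
| $K$ known candidates, worst case | – | $\Theta(\min\{\sqrt{T\log K},(\log K)/c\})$ |
| Unknown, density at most $L$ | – | $\Theta(\log T+\min\{\sqrt{T\log L},(\log L)/c\})$ |

*Table 1. Here $\Delta/2$ is the probability that the outcome falls between the two candidate medians. Theorem 5.3 gives the ranges of $T$.*

### 1.2 Related work

Market making against informed traders goes back to [GM85, Kyl85], and bluffing in prediction markets is studied in [CRP+07]. We use the market of [BFKS21], the closest earlier work. Online learning has been applied to market making [AK13], to setting odds for non-strategic bettors [ZSCX24], and to bookmaking against adversarial bets and outcomes [BOS25, TS25]. These works use other benchmarks and obtain regret of order about $\sqrt T$.

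With no informed bettor, our loss is the squared quantile error of the line. Cesari and Colomboni [CC24] study the same loss in a brokerage model with two bits of feedback per round, and prove bounds of $O(\log(LT)\log T)$ and $\Omega(\log(LT))$. The non-strategic part of our lower bound for unknown distributions is thus essentially theirs; we include a short separate proof. Locating a median from such bits is a form of noisy binary search [Hor63, KK07].

Work on learning from a long-lived agent usually assumes that she discounts [ARS13]. Haghtalab, Lykouris, Nietert, and Wei [HLNW22] divide a policy into a robust search and a device that limits its reactivity, and Section 4 uses the same division. Their device is a feedback delay, which requires discounting. Ours relies on the commission.

Several of our tools are standard. Choosing a quote so that fictitious bettors cannot grow rich is defensive forecasting [VTS05], and is related to market scoring rules [Han03, CV10]. The update $w\mapsto w(1+z)$ and its second-order analysis come from [CMS07]. Self-bounding regret inequalities appear in [GSvE14, ZS21]. Our search uses exponential weights for square loss [KW99] over monotone functions [KKM16], with a recursively generated prior in the style of [DF67].

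## 2 Framework

### 2.1 Model

An outcome $X$ has a continuous distribution function $F$. It is independent of everything else and is revealed after betting closes. The market maker knows only a class $\mathcal F$ containing $F$. The informed bettor, whom we call the *insider*, knows $F$ and the market maker's policy. Write
$$q(s)=2F(s)-1,$$
so that $q$ is nondecreasing and vanishes exactly at the medians. Logarithms are natural unless a base is shown.

**Bets.** In round $t$, the market maker quotes a line $s_t\in\mathbb R$, using the past lines and bets and possibly randomization. He then receives one bet $y_t\in\{-1,+1\}$, where $+1$ means "under" and $-1$ means "over". The insider sees $s_t$ and may place this bet. If she passes, a myopic bettor draws an independent estimate from $F$ and bets under exactly when it is below $s_t$. The market maker does not see who placed the bet.

Let $\mathcal I$ and $\mathcal M$ be the sets of insider and myopic rounds up to time $T$, and put $q_t=q(s_t)$. Let $\mu_t$ be the mean of $y_t$ conditional on the past, on $s_t$, and on the insider's decision in round $t$. Then $\mu_t=q_t$ for $t\in\mathcal M$, and $\mu_t=y_t$ for $t\in\mathcal I$. The words *conditional mean* always refer to this conditioning.

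**Payoffs and regret.** A winning bet earns $1-c$, where $c\in(0,1)$, and a losing bet costs $1$. Bet $t$ wins with probability $(1+y_tq_t)/2$, so its expected payoff is
$$a\,y_tq_t-c/2,\qquad\text{where } a=1-c/2\in(1/2,1).$$
Quoting a median therefore earns the market maker $c/2$ per round. His *regret* against this benchmark is
$$R_T=a\,\mathbb E\sum_{t=1}^T y_tq_t .$$
Let $N_T=\mathbb E|\mathcal I|$ and $M_T=\mathbb E\sum_{t\in\mathcal M}q_t^2$. The insider's expected profit is $V_T=a\,\mathbb E\sum_{t\in\mathcal I}y_tq_t-cN_T/2$. Hence
$$R_T=V_T+W_T,\qquad\text{where } W_T=\tfrac c2N_T+aM_T\ge0. \tag{1}$$

**Rational strategies.** Call an insider strategy *rational* if $V_T\ge0$. Never betting is rational, and therefore so is every best response. The *minimax regret* $\mathcal R_T(\mathcal F)$ is the infimum over policies of the supremum of $R_T$ over $F\in\mathcal F$ and rational strategies.

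### 2.2 Reduction to a self-bounding inequality

Identity (1) says that a rational insider cannot make $W_T$ larger than the regret. It is therefore enough to bound the regret in terms of a fraction of $W_T$.

**Proposition 2.1.** *Fix a policy, a distribution, and an insider strategy.*

*(a) If $R_T\le B+W_T/2$ and $V_T\ge0$, then $R_T\le2B$ and $W_T\le2B$.*

*(b) If $R_T\le B+W_T/2$ for all $T$ and $\limsup_TV_T\ge0$, then $R_T\le2B$ and $W_T\le2B$ for all $T$.*

*Proof.* By (1), the hypothesis gives $W_T\le2B-2V_T$. In case (a), this yields $W_T\le2B$. In case (b), the same bound follows because $W_T$ is nondecreasing in $T$. Substituting it into the hypothesis bounds $R_T$. ∎

Part (b) covers an insider who maximizes her total profit over an infinite horizon.

## 3 DampedBayes: Bounded Regret for Finitely Many Candidates

Let $\mathcal F=\{F_1,\dots,F_K\}$ with $K\ge2$, and put $q^{(i)}=2F_i-1$. Fix a closed interval $[\underline m,\overline m]$ containing a median of each candidate. Let $\Delta\in(0,1]$ be an upper bound on every $|q^{(i)}|$ over this interval. One may always take $\Delta=1$.

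> **Algorithm 1: DampedBayes($\lambda$)**, for $0<\lambda\le1/2$
>
> Set $w_1(i)=1$ for all $i$. In round $t$:
> 1. Quote $s_t\in[\underline m,\overline m]$ such that $\sum_iw_t(i)\,q^{(i)}(s_t)=0$.
> 2. Set $w_{t+1}(i)=w_t(i)\big(1+\lambda y_tq^{(i)}(s_t)\big)$ for all $i$.

The line exists by the intermediate value theorem. The weights are proportional to the posterior of a market maker who believes that each bet is myopic with probability $\lambda$ and a fair coin otherwise.

**Theorem 3.1.** *With $\lambda=\min\{1/2,\ c/(4\Delta^2)\}$, DampedBayes satisfies*
$$R_T\le\max\{4,\ 8\Delta^2/c\}\,\log K$$
*for every $T$ and every rational strategy. If $T\ge\Delta^{-2}\log K$, the choice $\lambda=\sqrt{(\log K)/(4\Delta^2T)}$ gives $R_T\le\frac52\Delta\sqrt{T\log K}$ against every strategy.*

*Proof.* By the choice of $s_t$, the total weight remains $K$ whichever bet arrives. In particular, the true candidate's weight is at most $K$. We use
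$$\log(1+z)\ge z-z^2\qquad(|z|\le1/2). \tag{2}$$
It gives $\lambda\sum_ty_tq_t-\lambda^2\sum_tq_t^2\le\log K$ on every path. Thus
$$R_T\le\frac{\log K}{\lambda}+a\lambda\,\mathbb E\sum_{t=1}^Tq_t^2 .$$
For the first choice of $\lambda$, the last term is at most $a\lambda(M_T+\Delta^2N_T)\le W_T/2$, and Proposition 2.1 applies with $B=(\log K)/\lambda$. For the second choice, bound that term by $\lambda\Delta^2T$. ∎

The first choice of $\lambda$ does not depend on $T$, so Proposition 2.1(b) applies as well. Under its hypothesis, $\mathbb E\sum_{t\ge1}q_t^2\le\sup_T(M_T+N_T)<\infty$. Almost surely, then, the insider bets finitely often and $F(s_t)\to1/2$.

**Remark 3.2 (Comparison to prior work).** The inertial policies of [BFKS21] depend only on the difference between the numbers of over and under bets, so they learn nothing from balanced betting. DampedBayes does learn from it. Two opposite bets at nearly the same line $s$ multiply weight $i$ by about $1-\lambda^2q^{(i)}(s)^2$, which favors candidates whose median is near $s$. Damping makes this evidence too weak to be worth the commission needed to fake it.

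## 4 GuardedSearch: Learning an Unknown Distribution

For $L\ge2$, let $\mathcal F_L$ be the class of distributions on $\mathbb R$ with density at most $L$ and a median in $[0,1]$. For $F\in\mathcal F_L$, the function $q$ is $2L$-Lipschitz and satisfies $q(0)\le0\le q(1)$.

Our policy has one parameter $\theta\in(0,1/10]$, which will be proportional to $c$. A search routine proposes lines and controls errors of size up to $\theta$, which are too small for the insider to exploit directly. A guard controls larger errors by overriding some proposals. The main task is to show that these overrides do not derail the search.

### 4.1 A search that tolerates corrupted bets

Write $\operatorname{clip}(z)=\max\{-\theta,\min\{z,\theta\}\}$. The search estimates $h=\operatorname{clip}\circ\, q$ using a prior $\pi$ over nondecreasing functions $\phi$ on the dyadic rationals in $[0,1]$.

**The prior.** Draw an integer $J\ge1$ with probability $2^{-J}$. The values of $\phi$ will lie in
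$$\Lambda_J=\{0\}\cup\{\pm\theta(0.9)^j:0\le j<J\},$$
whose elements we index by $-J,\dots,J$ in increasing order. Draw the indices of $\phi(0)$ and $\phi(1)$ independently and uniformly from $\{-J,\dots,0\}$ and $\{0,\dots,J\}$. Then proceed recursively, with independent draws. If the endpoints of a dyadic interval have indices $k$ and $k+d$, give its midpoint index $k+i$, for $0\le i\le d$, with probability proportional to
$$\left(\frac{d+1}{(i+1)(d-i+1)}\right)^2. \tag{3}$$
These weights telescope, so describing $\phi$ after $n$ bisections costs only $O(n+J)$ bits.

Given the earlier proposals $p_u$ and bets $y_u$, let $f_t$ be the mean of $\phi$ under the distribution proportional to
$$\exp\Big(-\frac18\sum_{u<t}(\phi(p_u)-y_u)^2\Big)\,\pi(d\phi).$$

> **Algorithm 2: Search($\theta$)**
>
> Maintain a partition of $[0,1]$ into cells, starting with the single cell $[0,1]$. Each cell is created with a left and a right counter, both zero. In round $t$:
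> 1. Select the leftmost cell $[l,r]$ with $f_t(l)\le0\le f_t(r)$.
> 2. Propose $p_t=l$ if its left counter is below $128$, and $p_t=r$ otherwise.
> 3. Add $f_t(p_t)^2$ to the cell's counter on the proposed side.
> 4. If both counters are at least $128$, replace the cell by its two halves.
> 5. Receive $y_t$.

Step 1 is possible because $f_t(0)\le0\le f_t(1)$.

The bet $y_t$ may come from the insider, or may respond to a line other than $p_t$. Call round $t$ *faithful* if $\operatorname{clip}(\mu_t)=h(p_t)$, and define
$$H=\mathbb E\sum_{t\le T}h(p_t)^2,\qquad D=\mathbb E\sum_{t\le T\text{ unfaithful}}(\theta+|\mu_t|).$$

**Lemma 4.1 (Search).** *There is an absolute constant $C_1$ such that, for every $F\in\mathcal F_L$, every insider strategy, and every rule for quoting lines,*
$$H\le C_1\big(\log(LT)+\theta D\big).$$

The proof, in Appendix A.1, rests on a comparison of two costs. Each bisection adds a constant to the bound on the estimation error, but bisecting a cell that misses the median requires a larger constant amount of error.

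### 4.2 A guard that limits the reaction of the line

Fix the constants
$$\kappa=\max\{5,18C_1\},\qquad\eta=\theta/\kappa,\qquad\tau=4\theta,\qquad\alpha=\tau+4\eta.$$
Note that $\alpha+\eta\le5\theta\le1/2$.

The guard keeps two fictitious accounts for each $x\in[0,1]$. Account $w^+(x)$ wagers that the next bet is under whenever the line exceeds $x$. Account $w^-(x)$ wagers that it is over whenever the line is below $x$. Each wager is a fraction $\eta$ of the account and carries a fee at rate $\tau$. Define the *exposure* at line $s$ and the *reserve* by
$$S_t(s)=\int_0^sw_t^+(x)\,dx-\int_s^1w_t^-(x)\,dx,\qquad Z_t=3-\int_0^1\big(w_t^+(x)+w_t^-(x)\big)\,dx .$$

> **Algorithm 3: GuardedSearch($\theta$)**
>
> Set $w_1^+\equiv w_1^-\equiv1$ and start Search($\theta$). In round $t$:
> 1. Obtain the proposal $p_t$.
> 2. Quote the point $s_t$ of $\{s\in[0,1]:|S_t(s)|\le Z_t\}$ nearest to $p_t$.
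> 3. Observe $y_t$ and pass it to Search.
> 4. Multiply $w^+(x)$ by $1+\eta(y_t-\tau)$ for all $x<s_t$.
> 5. Multiply $w^-(x)$ by $1+\eta(-y_t-\tau)$ for all $x>s_t$.

Let $Q=\mathbb E\sum_{t\in\mathcal M}(|q_t|-\alpha-\eta)_+$, where $z_+=\max\{z,0\}$.

**Lemma 4.2 (Guard).** *GuardedSearch is well defined. For every $F\in\mathcal F_L$ and every insider strategy,*
$$\mathbb E\sum_{t\in\mathcal I}y_tq_t+\mathbb E\sum_{t\in\mathcal M}(|q_t|-\alpha)_+^2\le\frac{2\log(2L)+3}{\eta}+10\theta N_T, \tag{4}$$
$$Q\le\frac{2\log(2L/\eta)+3}{\eta}+2N_T, \tag{5}$$
$$\theta D\le\kappa\log3+\theta Q+3\theta N_T+\frac{9H}{\kappa}. \tag{6}$$

We prove this in Appendix A.2. The first two bounds hold because the accounts never total more than $3$. For the third, an override that distorts the search's feedback increases $\log Z_t$ in expectation. Since $Z_t\le3$, this limits the total distortion.

### 4.3 Analysis of GuardedSearch

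The coefficient of $H$ in (6) is small enough for the two lemmas to be combined.

**Theorem 4.3.** *There is an absolute constant $C_0\ge10$ such that, for all $\theta\in(0,1/10]$, $L\ge2$, $F\in\mathcal F_L$, and $T\ge1$, and against every insider strategy, GuardedSearch($\theta$) satisfies*
$$R_T\le C_0\Big(\log T+\frac{\log L}{\theta}+\theta N_T\Big). \tag{7}$$
*With $\theta=c/(4C_0)$, every rational strategy gives $R_T=O(\log T+(\log L)/c)$, and every strategy has $V_T=O((\log L)/c)$.*

*Proof.* Let $\Gamma=\log T+(\log L)/\theta+\theta N_T$, and note that $\Gamma\ge1$. Since $\kappa$ is an absolute constant and $\log(1/\theta)\le1/\theta$, inequality (5) gives $\theta Q=O(\Gamma)$. Substituting (6) into Lemma 4.1 and using $9C_1/\kappa\le1/2$ gives $H\le O(\Gamma)+H/2$. Hence $H=O(\Gamma)$, and then $\theta D=O(\Gamma)$ by (6).

Next, in every round,
$$q_t^2\le(|q_t|-\alpha)_+^2+10\theta\,(|q_t|-\alpha-\eta)_++25\,h(s_t)^2. \tag{8}$$
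Indeed, if $|q_t|\le\alpha+\eta\le5\theta$, the last term alone suffices. Otherwise $h(s_t)^2=\theta^2$, and we expand
$$q_t^2=(|q_t|-\alpha)^2+2\alpha(|q_t|-\alpha-\eta)+(\alpha^2+2\alpha\eta),$$
where $2\alpha\le10\theta$ and $\alpha^2+2\alpha\eta\le25\theta^2$.

A faithful myopic round has $h(s_t)=h(p_t)$, and any other myopic round has $h(s_t)^2\le\theta^2$. Therefore $\mathbb E\sum_{t\in\mathcal M}h(s_t)^2\le H+\theta D$. Summing (8) over myopic rounds and applying (4),
$$\frac{R_T}{a}=\mathbb E\sum_{t\in\mathcal I}y_tq_t+M_T\le\frac{2\log(2L)+3}{\eta}+10\theta N_T+10\theta Q+25(H+\theta D)=O(\Gamma).$$
This proves (7).

Now take $\theta=c/(4C_0)$. Then $C_0\theta N_T=cN_T/4\le W_T/2$, so Proposition 2.1 gives the regret bound. Finally, $10\theta\le c/4$, so (4) gives $V_T\le O((\log L)/c)-cN_T/4$. ∎

The last inequality also shows that a rational insider places $O((\log L)/c^2)$ bets in expectation, however long the market runs.

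## 5 Matching Lower Bounds

For $0<\delta\le1$, call $F_1,\dots,F_K$ *$\delta$-separated* if, for each $s\in\mathbb R$, at most one index $i$ has $|q^{(i)}(s)|<\delta$. Fix a policy and one insider strategy for each candidate, and write $\mathbb E_i$ for expectation under candidate $i$. Under that candidate, let
$$\nu_t=\mathbb E_i[y_t\mid s_1,y_1,\dots,s_{t-1},y_{t-1},s_t]$$
be the bias of bet $t$ given what the market maker has seen. The following form of Fano's inequality, proved in Appendix B, says that nearly unbiased bets cannot support accurate lines.

**Lemma 5.1.** *Let $F_1,\dots,F_K$ be $\delta$-separated, with $K\ge2$. For every $n\ge1$, some index $i$ satisfies*
$$\mathbb E_i\sum_{t\le n}\nu_t^2>\frac{\log K}{6}\qquad\text{or}\qquad\mathbb E_i\,\#\{t\le n:|q^{(i)}(s_t)|\ge\delta\}\ge\frac n8 .$$

**Theorem 5.2.** *Let $F_1,\dots,F_K$ be $\delta$-separated, with $K\ge2$, and fix any policy.*

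*(a) For some candidate, $R_T\ge\frac1{16}\min\{\log K,\delta^2T\}$ when the insider never bets.*

*(b) If $\delta\ge80c$ and $T\ge\log K$, then for some candidate the insider has a strategy with*
$$R_T\ge V_T\ge\frac1{80}\min\Big\{\delta\sqrt{T\log K},\ \frac{\delta^2\log K}{60c}\Big\}.$$

*Consequently, for $T\ge\delta^{-2}\log K$,*
$$\mathcal R_T(\{F_1,\dots,F_K\})=\Omega\Big(\log K+\min\Big\{\delta\sqrt{T\log K},\ \frac{\delta^2\log K}{c}\Big\}\Big). \tag{9}$$

*Proof.* (a) If the insider never bets, then $\nu_t=q_t$. Lemma 5.1 with $n=T$ gives a candidate with $M_T\ge\min\{(\log K)/6,\ \delta^2T/8\}$. Also $R_T=aM_T\ge M_T/2$.

(b) Put $x=\delta^2(\log K)/(40c)^2$ and $n=\min\{T,\lfloor x\rfloor\}$. Since $x\ge4\log K>2$, we have $\lfloor x\rfloor\ge x/2$ and $n\ge\log K$. Let $\beta=\sqrt{(\log K)/(6n)}\le1$.

Under each candidate, let the insider place each of the first $n$ bets at random with mean $\beta\operatorname{sign}(q_t)$, and then stop. Then $\sum_{t\le n}\nu_t^2\le(\log K)/6$, so some candidate satisfies the second alternative of Lemma 5.1. For that candidate,
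$$V_T\ge\frac12\cdot\beta\delta\cdot\frac n8-\frac{cn}2\ge\frac{\delta\sqrt{n\log K}}{40}-\frac{cn}2\ge\frac{\delta\sqrt{n\log K}}{80},$$
where the last step uses $n\le x$. The claim follows from $n\ge\min\{T,x/2\}$ and (1).

The strategies in both parts are rational, so they give (9) when $\delta\ge80c$. When $\delta<80c$, we have $\delta^2/c<80$, and part (a) alone gives (9). ∎

Since $R_T\ge V_T$ always holds, the bound in (b) also applies to every best response.

**Theorem 5.3.** *The following hold for all $c\in(0,1)$, with absolute constants.*

*(a) Let $F_1,F_2$ be shifts of a symmetric unimodal density, with medians $m_1<m_2$, and let $\Delta=q^{(1)}(m_2)$. For $T\ge4/\Delta^2$,*
$$\mathcal R_T(\{F_1,F_2\})=\Theta\big(1+\min\{\Delta\sqrt T,\ \Delta^2/c\}\big).$$

*(b) For $K\ge2$ and $T\ge\log K$,*
$$\sup_{|\mathcal F|=K}\mathcal R_T(\mathcal F)=\Theta\big(\min\{\sqrt{T\log K},\ (\log K)/c\}\big).$$

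*(c) For $L\ge2$ and $T\ge\log L$,*
$$\mathcal R_T(\mathcal F_L)=\Theta\big(\log T+\min\{\sqrt{T\log L},\ (\log L)/c\}\big).$$

*Proof.* (a) By symmetry, $\Delta$ bounds both $|q^{(i)}|$ on $[m_1,m_2]$. The upper bound is the better of the two bounds in Theorem 3.1. The pair is $\delta$-separated for $\delta=q^{(1)}((m_1+m_2)/2)$. Since $q^{(1)}$ is concave on $[m_1,\infty)$, we have $\delta\ge\Delta/2$, and (9) gives the lower bound.

(b) For the upper bound, use Theorem 3.1 with $\Delta=1$. For the lower bound, apply (9) to the uniform distributions on the intervals $[(i-1)/K,\,i/K]$, which are $1$-separated.

(c) Theorem 4.3 gives $O(\log T+(\log L)/c)$. Inequality (7) with $\theta=\frac1{10}\sqrt{(\log L)/T}$ and $N_T\le T$ gives $O(\log T+\sqrt{T\log L})$. The better of the two is the claimed upper bound.

The family in (b) with $K=\lfloor L\rfloor\ge\sqrt L$ lies in $\mathcal F_L$ and gives the second term of the lower bound. For the first term, assume $T\ge2$ and let $K=\lceil T^{1/4}\rceil$. Take the uniform distributions on the intervals of length one centered at $i/K$, for $1\le i\le K$. They lie in $\mathcal F_L$ and are $(1/K)$-separated. Both $\log K$ and $T/K^2\ge\sqrt T/4$ are at least $\frac14\log T$, so Theorem 5.2(a) gives regret at least $\frac1{64}\log T$. ∎

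**Remark 5.4 (An active insider cannot remove the logarithm).** The last bound uses an insider who never bets. Growth in $T$ persists on the same family for any choice of rational strategies. By Jensen's inequality, $\mathbb E_i\sum_t\nu_t^2\le N_T+M_T$, and also $\mathbb E_i\sum_tq_t^2\le N_T+M_T$. Lemma 5.1 therefore gives a candidate with $N_T+M_T\ge\frac1{32}\log T$. By (1), its regret is at least $\frac c{64}\log T$.

## 6 Conclusion

In the spread betting model, a patient insider adds a cost that stays bounded as the horizon grows and scales inversely with the commission. The remaining $\log T$ term for unknown distributions is the cost of estimation, and it is present without her.

Three questions remain. First, suppose the market maker is certain that the insider is present and best responds exactly. He might then profit from what her bets reveal, and our bounds place the coefficient of $\log T$ only between order $c$ and order $1$. Second, the constants in Section 4 are large, and a version with constants close to those of DampedBayes would be more useful in practice. Third, our myopic bettors are unbiased and the outcome distribution is fixed. It would be interesting to find the optimal rates when public opinion is biased or when news arrives during betting.

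## References

- [AK13] J. Abernethy and S. Kale. Adaptive market making via online learning. *NeurIPS*, 2013.
- [ARS13] K. Amin, A. Rostamizadeh, and U. Syed. Learning prices for repeated auctions with strategic buyers. *NeurIPS*, 2013.
- [BFKS21] J. R. Birge, Y. Feng, N. B. Keskin, and A. Schultz. Dynamic learning and market making in spread betting markets with informed bettors. *Operations Research*, 2021. doi:10.1287/opre.2021.2109.
- [BOS25] A. Bhatt, O. Ordentlich, and O. Sabag. Optimal online bookmaking for binary games. arXiv:2501.06923, 2025.
- [CC24] T. Cesari and R. Colomboni. Trading volume maximization with online learning. arXiv:2405.13102, 2024.
- [CMS07] N. Cesa-Bianchi, Y. Mansour, and G. Stoltz. Improved second-order bounds for prediction with expert advice. *Machine Learning*, 2007.
- [CRP+07] Y. Chen, D. Reeves, D. Pennock, R. Hanson, L. Fortnow, and R. Gonen. Bluffing and strategic reticence in prediction markets. *WINE*, 2007.
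- [CV10] Y. Chen and J. W. Vaughan. A new understanding of prediction markets via no-regret learning. *EC*, 2010.
- [DF67] L. Dubins and D. Freedman. Random distribution functions. *Fifth Berkeley Symposium*, 1967.
- [GM85] L. Glosten and P. Milgrom. Bid, ask and transaction prices in a specialist market with heterogeneously informed traders. *Journal of Financial Economics*, 1985.
- [GSvE14] P. Gaillard, G. Stoltz, and T. van Erven. A second-order bound with excess losses. *COLT*, 2014.
- [Han03] R. Hanson. Combinatorial information market design. *Information Systems Frontiers*, 2003.
- [HLNW22] N. Haghtalab, T. Lykouris, S. Nietert, and A. Wei. Learning in Stackelberg games with non-myopic agents. *EC*, 2022.
- [Hor63] M. Horstein. Sequential transmission using noiseless feedback. *IEEE Transactions on Information Theory*, 1963.
- [KK07] R. Karp and R. Kleinberg. Noisy binary search and its applications. *SODA*, 2007.
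- [KKM16] W. Kotłowski, W. Koolen, and A. Malek. Online isotonic regression. *COLT*, 2016.
- [KW99] J. Kivinen and M. Warmuth. Averaging expert predictions. *EuroCOLT*, 1999.
- [Kyl85] A. Kyle. Continuous auctions and insider trading. *Econometrica*, 1985.
- [TS25] H. Tal and O. Sabag. Optimal online bookmaking for any number of outcomes. arXiv:2506.16253, 2025.
- [VTS05] V. Vovk, A. Takemura, and G. Shafer. Defensive forecasting. *AISTATS*, 2005.
- [ZS21] J. Zimmert and Y. Seldin. Tsallis-INF: An optimal algorithm for stochastic and adversarial bandits. *JMLR*, 2021.
- [ZSCX24] H. Zhu, A. Soen, Y. K. Cheung, and L. Xie. Online learning in betting markets: Profit versus prediction. arXiv:2406.04062, 2024.

## A Supplementary Material for GuardedSearch (Section 4)

### A.1 The search guarantee (proof of Lemma 4.1)

Let $n$ be the number of cells split during the first $T$ rounds, and put
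$$\mathrm{Err}=\mathbb E\sum_{t\le T}\big(f_t(p_t)-h(p_t)\big)^2 .$$
We derive three inequalities relating $\mathrm{Err}$, $H$, and $\mathbb En$. All three quantities are finite.

**A comparator.** Let $J$ be the least positive integer with $(0.9)^{J-1}\le T^{-1/2}$, so that $J=O(\log(LT))$. Obtain $\phi^\star$ by rounding $h$ toward zero to a value in $\Lambda_J$. Then $\phi^\star$ is nondecreasing, $\phi^\star(0)\le0\le\phi^\star(1)$, and $\phi^\star=h$ wherever $|h|=\theta$. Moreover,
$$(\phi^\star-h)^2\le h^2/100+1/T. \tag{10}$$

**Its prior mass.** The sum of the weights (3) is at most
$$\sum_{i=0}^d\Big(\frac1{i+1}+\frac1{d-i+1}\Big)^2\le4\sum_{j\ge1}j^{-2}<7.$$
For a dyadic interval $e$, let $d_e$ be the difference between the indices of $\phi^\star$ at its endpoints. Given $J$ and the correct values at the endpoints of $e$, the prior assigns the correct value at its midpoint with probability at least
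$$\frac{(d_e+1)^2}{7\,(d_{e'}+1)^2(d_{e''}+1)^2},$$
where $e'$ and $e''$ are the halves of $e$.

Fix any partition obtained by $n$ splits. The product of these bounds over the splits telescopes, and is at least $7^{-n}\prod_e(d_e+1)^{-2}$, where $e$ now ranges over the final cells. Since $d_e+1\le2^{d_e}$ and $\sum_ed_e\le2J$, this is at least $7^{-n}2^{-4J}$. The choices of $J$, $\phi(0)$, and $\phi(1)$ are correct with probability $2^{-J}(J+1)^{-2}\ge2^{-3J}$. Hence $\phi$ agrees with $\phi^\star$ at all endpoints of the partition with prior probability at least
$$7^{-n}2^{-7J}\ge e^{-2n-5J}. \tag{11}$$

**Estimation error.** For $y=\pm1$, the function $z\mapsto e^{-(z-y)^2/8}$ is concave on $[-1,1]$. Applying Jensen's inequality in each round and multiplying over rounds gives
$$\int\exp\Big(-\frac18\sum_{t\le T}(\phi(p_t)-y_t)^2\Big)\pi(d\phi)\le\exp\Big(-\frac18\sum_{t\le T}(f_t(p_t)-y_t)^2\Big).$$
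Every proposal is an endpoint of the final partition. By (11), on every path,
$$\sum_{t\le T}\Big[(f_t(p_t)-y_t)^2-(\phi^\star(p_t)-y_t)^2\Big]\le16n+40J.$$
Suppressing the argument $p_t$, the conditional mean of summand $t$ is
$$(f_t-h)^2-(\phi^\star-h)^2+2(f_t-\phi^\star)(h-\mu_t).$$

In a faithful round, the last term is nonnegative. It vanishes if $|\mu_t|\le\theta$. If $\mu_t>\theta$, then $h=\phi^\star=\theta\ge f_t$, so both factors are nonpositive. The case $\mu_t<-\theta$ is symmetric. In an unfaithful round, the term is at least $-4\theta(\theta+|\mu_t|)$. Together with (10), this yields
$$\mathrm{Err}\le\frac H{100}+1+16\,\mathbb En+40J+4\theta D. \tag{12}$$

**Size of the estimates.** A counter is increased only while it is below $128$, so it never exceeds $129$. The algorithm creates $2n+1$ cells in total, so $\sum_tf_t(p_t)^2\le258(2n+1)$. Since $h^2\le2(f_t-h)^2+2f_t^2$,
$$H\le2\,\mathrm{Err}+1032\,\mathbb En+516. \tag{13}$$

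**Number of splits.** Call a cell $[l,r]$ *exceptional* if $q(l)<0<q(r)$ and $2L(r-l)>T^{-1/2}$. By monotonicity, there is at most one exceptional cell of each length. Their number is therefore at most $k_0=\lceil\log_2(2L\sqrt T)\rceil$.

Every other cell has a counter such that, in each round charged to that counter,
$$f_t(p_t)^2\le2\big(f_t(p_t)-h(p_t)\big)^2+2/T.$$
If $q(l)\ge0$, take the left counter, since $f_t(l)\le0\le h(l)$ whenever the cell is selected. If $q(r)\le0$, take the right counter. Otherwise $q$ vanishes in the cell and $2L(r-l)\le T^{-1/2}$. Then $|h|\le T^{-1/2}$ at both endpoints, and either counter works.

When the cell is split, this counter has reached $128$. Each round is charged to exactly one counter, so $128(n-k_0)\le2\sum_t(f_t(p_t)-h(p_t))^2+2$. Thus
$$\mathbb En\le k_0+\frac{\mathrm{Err}+1}{64}. \tag{14}$$

**Combining the bounds.** Substituting (14) into (13) gives $H\le19\,\mathrm{Err}+O(k_0)$. Substituting this bound and (14) into (12) gives
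$$\mathrm{Err}\le(0.19+0.25)\,\mathrm{Err}+O(k_0+J)+4\theta D.$$
Hence $\mathrm{Err}=O(\log(LT)+\theta D)$, and the same bound holds for $H$. No constant in this argument depends on $\theta$ or on the guard. ∎

### A.2 The guard guarantees (proof of Lemma 4.2)

**The reserve stays positive.** We have $Z_1=1$, and all accounts remain positive. Suppose that $Z_t>0$. The function $S_t$ is continuous and strictly increasing, with $S_t(0)<0<S_t(1)$. The set in Step 2 is therefore a nonempty closed interval.

Put $\sigma_t=S_t(s_t)/Z_t\in[-1,1]$. If $s_t<p_t$, then $\sigma_t=1$. If $s_t>p_t$, then $\sigma_t=-1$. Steps 4 and 5 give
$$Z_{t+1}=Z_t-\eta y_tS_t(s_t)+\eta\tau\Big(\int_0^{s_t}w_t^++\int_{s_t}^1w_t^-\Big)\ge Z_t\big(1+\eta(\tau|\sigma_t|-y_t\sigma_t)\big)>0.$$
By induction, the policy is well defined and $\int_0^1(w_t^++w_t^-)<3$ for all $t$.

The quantity $z=\eta(\tau|\sigma_t|-y_t\sigma_t)$ satisfies $|z|\le1/2$ and $z^2\le4\eta^2|\sigma_t|$. Taking logarithms, applying (2), and using $Z_{T+1}\le3$, we obtain
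$$\sum_{t\le T}\big[(\tau-4\eta)|\sigma_t|-y_t\sigma_t\big]\le\frac{\log3}{\eta}. \tag{15}$$

**An inequality for layers of $q$.** For $0<b\le1$, define
$$g_b(s)=\operatorname{sign}(q(s))\,\min\{(|q(s)|-\alpha)_+,\ b\}.$$
We claim that, on every path,
$$\sum_{t\le T}\big[y_tg_b(s_t)-\alpha|g_b(s_t)|\big]\le\frac b\eta\Big(2\log\frac{2L}b+3\Big). \tag{16}$$

Let $\rho^\pm(x)=q'(x)\,\mathbf 1\{\alpha<\pm q(x)<\alpha+b\}$. Then $0\le\rho^\pm\le2L$ almost everywhere. Since $q$ is monotone and absolutely continuous, with $q(0)\le0\le q(1)$, a change of variables gives
$$\int_0^s\rho^+=(g_b(s))_+,\qquad\int_s^1\rho^-=(-g_b(s))_+\qquad(0\le s\le1).$$
In particular, $\int_0^1\rho^\pm\le b$.

By (2), $\log(1+\eta(\pm y_t-\tau))\ge\eta(\pm y_t-\alpha)$. Summing over the updates of each account and integrating,
$$\int_0^1\big(\rho^+\log w^+_{T+1}+\rho^-\log w^-_{T+1}\big)\ge\eta\sum_{t\le T}\big[y_tg_b(s_t)-\alpha|g_b(s_t)|\big].$$
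On the other hand, $\log w\le\log(2L/b)+bw/(2L)$ for all $w>0$. Hence $\rho^\pm\log w^\pm_{T+1}\le\rho^\pm\log(2L/b)+bw^\pm_{T+1}$. The integral on the left is therefore at most $2b\log(2L/b)+3b$, which proves (16).

**Proof of (4).** Take $b=1$ in (16). In a myopic round, the summand has conditional mean $(|q_t|-\alpha)_+^2$. In an insider round, it is at least $y_tq_t-2\alpha$, because $|q-g_1|\le\alpha$ and $|g_1|\le1$. Take expectations and use $2\alpha\le10\theta$.

**Proof of (5).** Take $b=\eta$ in (16) and divide by $\eta$. In a myopic round, the summand has conditional mean
$$(|q_t|-\alpha)\,|g_\eta(s_t)|/\eta\ge(|q_t|-\alpha-\eta)_+.$$
In an insider round, it is at least $-2$. Taking expectations gives (5).

**Proof of (6).** Let $\xi_t=(\tau-4\eta)|\sigma_t|-\mu_t\sigma_t$ be the conditional mean of summand $t$ in (15). Note that $\tau-4\eta\ge3\theta$. We distinguish three cases.

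*Case 1: an unfaithful myopic round.* Here $h(s_t)\ne h(p_t)$, so $s_t\ne p_t$. Suppose $s_t<p_t$; the other direction is symmetric. Then $\sigma_t=1$ and $h(s_t)<h(p_t)\le\theta$, so $q_t<\theta$. Hence
$$\xi_t\ge3\theta-q_t\ge\theta+|q_t|.$$

*Case 2: a faithful myopic round.* We have $\xi_t\ge-(|q_t|-\tau+4\eta)_+$. This lower bound is zero unless $|q_t|\ge\theta$, in which case faithfulness gives $h(p_t)^2=\theta^2$. Since $\tau-4\eta=(\alpha+\eta)-9\eta$, it follows that
$$\xi_t\ge-(|q_t|-\alpha-\eta)_+-\frac{9\eta}{\theta^2}\,h(p_t)^2 .$$

*Case 3: an insider round.* Here $\xi_t\ge-1$, and the round contributes at most $2$ to the sum defining $D$.

Taking expectations in (15) and combining the cases,
$$D\le\frac{\log3}{\eta}+Q+\frac{9\eta}{\theta^2}H+3N_T .$$
Multiplying by $\theta=\kappa\eta$ gives (6). ∎

## B Supplementary Material for the Lower Bounds (Section 5)

### B.1 Nearly unbiased bets (proof of Lemma 5.1)

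Suppose that both alternatives fail for every $i$. Let $P_i$ be the law of $(s_1,y_1,\dots,s_n,y_n)$ under candidate $i$. Let $P_0$ be its law when the same policy receives independent fair bets.

The policy's conditional law for each line is the same under all these measures. A sign with mean $\nu$ has relative entropy at most $\nu^2$ from a fair sign, since that is its $\chi^2$-divergence. The chain rule therefore gives
$$\mathrm{KL}(P_i\,\|\,P_0)\le\mathbb E_i\sum_{t\le n}\nu_t^2\le\frac{\log K}6 .$$

Let $A_i$ be the event that $|q^{(i)}(s_t)|<\delta$ in more than $n/2$ of the first $n$ rounds. Markov's inequality gives $P_i(A_i)\ge3/4$. By separation, the events $A_i$ are disjoint, so $\frac1K\sum_iP_0(A_i)\le1/K$.

Write $\mathrm{kl}$ for binary relative entropy. Data processing, joint convexity, and monotonicity of $\mathrm{kl}$ give
$$\frac{\log K}6\ge\mathrm{kl}\Big(\frac1K\sum_iP_i(A_i),\ \frac1K\sum_iP_0(A_i)\Big)\ge\mathrm{kl}\Big(\frac34,\frac1K\Big).$$
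For $K=2$, the right side exceeds $0.13>(\log2)/6$. For $K\ge3$, it is at least $\frac34\log K-0.57>(\log K)/6$. In both cases we have a contradiction. ∎
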